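\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[sc]{mathpazo}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\newtheorem*{thmintro}{Theorem \ref{main}}
\newtheorem*{propintro}{Proposition \ref{exist}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{Volumes of divisors on matroids by Pascal's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of the volume polynomial of a matroid are given by a formula of Eur, as products of binomial coefficients and coefficients of reduced characteristic polynomials. We give a short proof of this formula by a single induction: when the formula is substituted into a linear relation of the Chow ring, the relation becomes Pascal's rule. The same computation shows that the degree map exists.
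\end{abstract}

\maketitle

\section{Introduction}

The volume polynomial of a matroid records all top intersection numbers of its divisors. For a realizable matroid, these are the intersection numbers of the boundary divisors of a wonderful compactification \cite{DCP95, FY04}. Let $M$ be a loopless matroid of rank $d+1$ on a ground set $E$, and let $\overline{\mathscr L_M}$ be its set of nonempty proper flats.

\begin{defn}
The \textbf{Chow ring} of $M$ is $A^\bullet(M) := \RR[x_F : F\in \overline{\mathscr L_M}]/(\mathcal I_M+\mathcal J_M)$, where $\mathcal I_M$ is generated by the products $x_Fx_G$ with $F,G$ incomparable, and $\mathcal J_M$ is generated by the linear forms
$$\ell_{ab} := \sum_{G\ni a}x_G-\sum_{G\ni b}x_G \qquad (a,b\in E).$$
\end{defn}

The \textbf{degree map} $\deg: A^d(M)\to\RR$ is the linear map with $\deg(x_{F_1}\cdots x_{F_d})=1$ for all maximal chains $F_1\subsetneq\cdots\subsetneq F_d$ in $\overline{\mathscr L_M}$ \cite[\S5]{AHK18}. The \textbf{volume polynomial} is $VP_M:=\deg\big((\sum_F t_Fx_F)^d\big)$. Its coefficients are determined by the following theorem of Eur \cite[Theorem 3.2]{Eur20}, of which we give a new proof. Here $\mu^j(N)$ is the $j$-th unsigned coefficient of the reduced characteristic polynomial of a matroid $N$.

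\begin{thmintro}
Let $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k\subsetneq F_{k+1}=E$ be flats of $M$, and let $d_1,\ldots,d_k$ be positive integers with sum $d$. With $r_j:=\rk F_j$ and $\widetilde d_j:=d_1+\cdots+d_j$, we have
$$\deg(x_{F_1}^{d_1}\cdots x_{F_k}^{d_k})=(-1)^{d-k}\prod_{j=1}^k\binom{d_j-1}{\widetilde d_j-r_j}\,\mu^{\widetilde d_j-r_j}(M|F_{j+1}/F_j).$$
\end{thmintro}

The proof is a downward induction on $k$. If $d_i\geq2$, one relation $\ell_{ab}$ trades a factor $x_{F_i}$ for new flats, some below $F_i$ and some above. By induction the formula applies to every resulting term. The flats below $F_i$ add up to one summand of Pascal's rule for $\binom{d_i-1}{\widetilde d_i-r_i}$, and the flats above add up to the other.

As an application, we find that even the existence of the degree map need not be taken as an input.

\begin{propintro}
There is a unique linear map $A^d(M)\to\RR$ taking the value $1$ on the monomial of every maximal chain.
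\end{propintro}

\begin{rem}[Earlier proofs]
Eur \cite{Eur20} expands a monomial all the way into square-free monomials, by iterating a ``toppling'' relation with rational coefficients. A vanishing criterion is needed to control the expansion, and the products of fractions that arise are then summed over maximal chains with the help of Weisner's theorem.

The simplest earlier proof that we know is due to Dastidar and Ross \cite{DR22}. They introduce psi classes $\psi_F^\pm$ and prove three results about them (Results B, C and D of their introduction): a self-intersection formula, a formula that factors degrees into degrees in the Chow rings of minors, and the Huh--Katz formula \cite[Proposition 5.2]{HK12} expressing $\mu^j$ as a mixed degree. The theorem then follows from a binomial expansion.

The proof below keeps only the first of these three ingredients, in the form of one linear relation. It uses no auxiliary classes, no Chow rings of minors, no Huh--Katz formula, and no separate vanishing criterion.
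\end{rem}

\begin{rem}[Sources of the ingredients]
The idea of trading $x_{F_i}$ for flats in the two adjacent intervals is Eur's toppling; see also \cite[Proposition 5.5]{AHK18}. The integral version in Proposition \ref{relation} is the self-intersection formula of \cite{DR22} written out in the variables $x_G$, and the same choice of $\ell_{ab}$ appears in \cite[\S5]{BL21}. Lemma \ref{mu} is a classical consequence of Weisner's theorem (compare \cite[Corollary 7.2.7]{Zas87}), and we include a direct proof. Larson \cite{Lar24} constructs a degree map by testing a closed formula against the defining relations, for a different set of generators and a different formula. Our contribution is Proposition \ref{pascal}, which shows that Eur's formula can be tested against a single relation, so that no expansion has to be carried out.
\end{rem}

\subsection*{Structure of the paper}
Section 2 fixes conventions. Section 3 contains the whole proof of Theorem \ref{main}. Section 4 applies it to the construction of the degree map, and Section 5 illustrates the inductive step in two examples.

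\subsection*{Notations}
For $n\geq0$ we set $\binom nc=0$ unless $0\leq c\leq n$. Pascal's rule $\binom{n+1}c=\binom nc+\binom n{c-1}$ then holds for all $c\in\ZZ$. We use real coefficients, but every argument works unchanged over $\ZZ$.

\section{Preliminaries}

\subsection*{Flats and minors}
We refer to \cite{Oxl11} for the basics of matroids, and write $\rk$ and $\cl$ for rank and closure. For flats $F\subsetneq F'$ of $M$, let $[F,F']$ and $(F,F')$ be the closed and open intervals in the lattice of flats. The minor $M|F'/F$ is loopless. Its flats are the sets $G\setminus F$ with $G\in[F,F']$; such a flat has rank $\rk G-\rk F$, and the restriction to it is $M|G/F$.

\subsection*{Characteristic polynomials}
For a loopless matroid $N$ of rank $r\geq1$, the \textbf{characteristic polynomial} and the numbers $\mu^j(N)$ are given by
$$\chi_N(t)=\sum_S(-1)^{|S|}\,t^{\,r-\rk S},\qquad \frac{\chi_N(t)}{t-1}=\sum_{j=0}^{r-1}(-1)^j\mu^j(N)\,t^{\,r-1-j},$$
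where $S$ runs over all subsets of the ground set \cite[\S7.2]{Zas87}. We put $\mu^j(N)=0$ for all other integers $j$, and abbreviate
$$\mu^j(F,F'):=\mu^j(M|F'/F).$$

\section{The volume polynomial of a matroid}

\begin{thm}[Eur]\label{main}
Let $M$ be a loopless matroid of rank $d+1$ on $E$. Let $\emptyset=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k\subsetneq F_{k+1}=E$ be flats, and let $d_1,\ldots,d_k$ be positive integers with sum $d$. With $r_j:=\rk F_j$ and $\widetilde d_j:=d_1+\cdots+d_j$, we have
$$\deg(x_{F_1}^{d_1}\cdots x_{F_k}^{d_k})=(-1)^{d-k}\prod_{j=1}^k\binom{d_j-1}{\widetilde d_j-r_j}\,\mu^{\widetilde d_j-r_j}(M|F_{j+1}/F_j).$$
\end{thm}

The multinomial theorem turns this into a description of $VP_M$.

\begin{cor}[Eur]
The coefficient of $t_{F_1}^{d_1}\cdots t_{F_k}^{d_k}$ in $VP_M$ is $\binom d{d_1,\ldots,d_k}$ times the number above. Monomials whose flats do not form a chain have coefficient zero.
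\end{cor}

We call $m=x_{F_1}^{d_1}\cdots x_{F_k}^{d_k}$ as in the theorem a \textbf{chain monomial} of \textbf{length} $k$. We first write down a linear recurrence for degrees of chain monomials (Proposition \ref{relation}), and then check that the claimed formula obeys it (Proposition \ref{pascal}). For both propositions, fix the following data:
\begin{itemize}
\item a chain monomial $m$ of degree $d$, and an index $i$ with $d_i\geq2$;
\item elements $a\in F_i\setminus F_{i-1}$ and $b\in F_{i+1}\setminus F_i$.
\end{itemize}
Set
$$\mathscr G^-:=\{G\in(F_{i-1},F_i): a\in G\},\qquad \mathscr G^+:=\{G\in(F_i,F_{i+1}): b\notin G\}.$$
For $G\in\mathscr G^-\cup\mathscr G^+$, let $m_G:=x_G\cdot m/x_{F_i}$. This is a chain monomial of degree $d$ and length $k+1$.

\begin{prop}\label{relation}
In the polynomial ring, we have
$$\ell_{ab}\cdot\frac m{x_{F_i}}\ \equiv\ m+\sum_{G\in\mathscr G^-\cup\mathscr G^+}m_G \pmod{\mathcal I_M}.$$
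\end{prop}

\begin{proof}
As $m/x_{F_i}$ is divisible by $x_{F_1}\cdots x_{F_k}$, only those terms $x_G$ of $\ell_{ab}$ matter for which $G$ is comparable to every $F_j$. If such a $G$ contains $b$, then it contains $F_i$, and hence $a$. So the coefficient of $x_G$ is $1$ if $a\in G$ and $b\notin G$, and is $0$ otherwise. These two conditions force $F_{i-1}\subsetneq G\subsetneq F_{i+1}$, and they hold exactly for $G=F_i$ and for $G\in\mathscr G^-\cup\mathscr G^+$.
\end{proof}

The sums over $\mathscr G^-$ and $\mathscr G^+$ will be evaluated by the two parts of the next lemma.

\begin{lem}\label{mu}
Let $F\subsetneq F'$ be flats and let $e\in F'\setminus F$. Then $\mu^0(F,F')=1$, and
\begin{align*}
\textnormal{(a)}\qquad \mu^j(F,F')&=\sum_{\substack{G\in[F,F'],\ e\in G\\ \rk G=\rk F+j+1}}\mu^j(F,G) &&\textnormal{for all } j\in\ZZ,\\[1mm]
\textnormal{(b)}\qquad \mu^j(F,F')&=\sum_{\substack{G\in(F,F'),\ e\notin G\\ \rk G=\rk F+j}}\mu^{j-1}(F,G) &&\textnormal{for all } j\geq1.
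\end{align*}
\end{lem}

\begin{proof}
Passing to the minor, we may assume $F=\emptyset$ and $F'=E$. In the sum defining $\chi_M(t)$, pair each $S\not\ni e$ with $S\cup e$. The two terms cancel if $e\in\cl S$, and otherwise add up to $(-1)^{|S|}(t-1)\,t^{\,\rk M-1-\rk S}$. Hence, for all $j\in\ZZ$,
\begin{equation}\label{subsets}
(-1)^j\mu^j(M)=\sum_{\rk S=j,\ e\notin\cl S}(-1)^{|S|}.
\end{equation}
For $j=0$ the only term is $S=\emptyset$, so $\mu^0(M)=1$.

For (a), group the sets $S$ by the flat $G=\cl(S\cup e)$, which has rank $j+1$ and contains $e$. The group of $G$ is the sum \eqref{subsets} for $M|G$, so it contributes $(-1)^j\mu^j(M|G)$.

For (b), group them by the flat $G=\cl S$, which has rank $j$ and omits $e$. The group of $G$ consists of all spanning sets of $M|G$, so it contributes $\chi_{M|G}(0)=(-1)^j\mu^{j-1}(M|G)$.
\end{proof}

\begin{defn}
The \textbf{excess} of $F_j$ in $m$ is $c_j:=\widetilde d_j-r_j$ for $0\leq j\leq k$, with $c_0=0$. In words, it is the number of factors of $m$ indexed by flats contained in $F_j$, minus the rank of $F_j$. The \textbf{weight} of $m$ is
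$$w(m):=\prod_{j=1}^k\binom{d_j-1}{c_j}\cdot\prod_{j=0}^k\mu^{c_j}(F_j,F_{j+1}).$$
\end{defn}

Since $\mu^0=1$, Theorem \ref{main} asserts that $\deg m=(-1)^{d-k}w(m)$. For the same reason, the two factors $\binom0{c_j}\mu^{c_j}(F_j,F_{j+1})$ belonging to a flat with $d_j=1$ are easy to read off:
\begin{equation}\label{one}
\textnormal{a flat with exponent $1$ contributes $1$ if its excess is zero, and $0$ otherwise.}
\end{equation}

\begin{prop}\label{pascal}
We have $\displaystyle w(m)=\sum_{G\in\mathscr G^-\cup\mathscr G^+}w(m_G)$.
\end{prop}

\begin{proof}
Write $w(m)=\binom{d_i-1}{c_i}\,u$, where $u$ is the product of all the other factors. By Pascal's rule, it is enough to show that
$$\sum_{G\in\mathscr G^-}w(m_G)=\binom{d_i-2}{c_i}\,u\qquad\textnormal{and}\qquad\sum_{G\in\mathscr G^+}w(m_G)=\binom{d_i-2}{c_i-1}\,u.$$
In each identity, the binomial coefficient on the right is a factor of every term on the left, so we may assume that it is nonzero.

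Let $G\in\mathscr G^-$. In $m_G$, every $F_j$ has the same excess as in $m$, and $G$ has excess $\widetilde d_{i-1}+1-\rk G$. By \eqref{one}, only the flats $G$ of rank $\widetilde d_{i-1}+1=r_{i-1}+c_{i-1}+1$ contribute. For these, $w(m_G)$ is obtained from $\binom{d_i-2}{c_i}u$ by the replacement
$$\mu^{c_{i-1}}(F_{i-1},F_i)\ \longmapsto\ \mu^{c_{i-1}}(F_{i-1},G).$$
Our assumption gives $c_i\leq d_i-2$, that is, $r_i>\widetilde d_{i-1}+1$, so $F_i$ itself does not have the rank in question. Thus these $G$ are exactly the flats in Lemma \ref{mu}(a) for the interval $[F_{i-1},F_i]$, with $e=a$ and $j=c_{i-1}$. Summing over them restores the replaced factor, which proves the first identity.

Let $G\in\mathscr G^+$. In $m_G$, the excess of $F_i$ drops to $c_i-1$, the other $F_j$ keep their excess, and $G$ has excess $\widetilde d_i-\rk G$. By \eqref{one}, only the flats $G$ of rank $\widetilde d_i=r_i+c_i$ contribute. For these, $w(m_G)$ is obtained from $\binom{d_i-2}{c_i-1}u$ by the replacement
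$$\mu^{c_i}(F_i,F_{i+1})\ \longmapsto\ \mu^{c_i-1}(F_i,G).$$
Our assumption gives $c_i\geq1$, so Lemma \ref{mu}(b) applies to the interval $[F_i,F_{i+1}]$, with $e=b$ and $j=c_i$. Again summing restores the replaced factor, which proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use downward induction on the length $k\leq d$. If $k=d$, the chain is maximal, all exponents are $1$, and all excesses are $0$. Thus $\deg m=1=w(m)$.

If $k<d$, choose $i$ with $d_i\geq2$, and choose $a$ and $b$ as above. Since $\ell_{ab}=0$ in $A^\bullet(M)$, Proposition \ref{relation}, the induction hypothesis, and Proposition \ref{pascal} give in turn
\[
\deg m=-\sum_{G\in\mathscr G^-\cup\mathscr G^+}\deg m_G=(-1)^{d-k}\sum_{G\in\mathscr G^-\cup\mathscr G^+}w(m_G)=(-1)^{d-k}w(m).\qedhere
\]
\end{proof}

\section{A first application: existence of the degree map}

The statement of Theorem \ref{main} presupposes the degree map, whose existence is known from \cite[\S5]{AHK18}. Propositions \ref{relation} and \ref{pascal} do not involve that map, and they hold for every choice of $i$, $a$ and $b$. They can therefore be used to construct it.

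\begin{prop}\label{exist}
There is a unique linear map $A^d(M)\to\RR$ taking the value $1$ on the monomial of every maximal chain.
\end{prop}

\begin{proof}
The proof of Theorem \ref{main} applies to any such map, which gives uniqueness. For existence, define a linear map $\varphi$ on polynomials of degree $d$ by $\varphi(m)=(-1)^{d-k}w(m)$ for chain monomials $m$ of length $k$, and $\varphi=0$ on all other monomials. It takes the value $1$ on maximal chains and kills the degree $d$ part of $\mathcal I_M$. It remains to show that $\varphi(\ell_{ab}\,n)=0$ for all $a,b\in E$ and all monomials $n\notin\mathcal I_M$ of degree $d-1$.

If $n=1$, then $d=1$, and $\varphi(\ell_{ab})=1-1=0$ because each element lies in exactly one flat of rank $1$. Otherwise the flats of $n$ form a chain $F_1\subsetneq\cdots\subsetneq F_k$ with $k\geq1$, which cuts $E$ into $k+1\geq2$ nonempty blocks $F_j\setminus F_{j-1}$. If $a\in F_i\setminus F_{i-1}$ and $b\in F_{i+1}\setminus F_i$, then Propositions \ref{relation} and \ref{pascal} for $m=x_{F_i}n$ give $\varphi(\ell_{ab}\,n)=0$. Any two elements of $E$ are joined by a sequence of steps between consecutive blocks. Since $\ell_{ba}=-\ell_{ab}$ and $\ell_{ab}+\ell_{bc}=\ell_{ac}$, the general case follows.
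\end{proof}

\section{Examples}

\begin{eg}
Let $M$ be the matroid of the complete graph $K_5$, so that $d=3$. Let $F$ be the triangle $\{12,13,23\}$ and let $m=x_F^3$. The excess of $F$ is $1$, and $M/F$ has reduced characteristic polynomial $t-2$, so $w(m)=\binom21\cdot2=4$.

Take $a=12$ and $b=45$. Then $\mathscr G^-$ consists of the single flat $\{12\}$, with $w(m_G)=2$. The set $\mathscr G^+$ consists of the two copies of $K_4$ containing $F$, each with $w(m_G)=1$. Proposition \ref{pascal} reads $4=2+(1+1)$, and $\deg x_F^3=4$.

Geometrically, $F$ is a line in $\PP^3$ through three of the points that are blown up in the wonderful compactification. Its strict transform has normal bundle $\mathscr O(-2)^{\oplus2}$, so the exceptional divisor over it does have cube $4$.
\end{eg}

\begin{eg}
Let $M$ be the Boolean matroid on $\{1,\ldots,5\}$, so that $d=4$, and let $m=x_1^2\,x_{1234}^2$. The two excesses are $1$ and $0$. The minor between the two flats has reduced characteristic polynomial $(t-1)^2$, so $w(m)=2$. Here either exponent can be lowered.

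For $i=1$, $a=1$ and $b=2$, the set $\mathscr G^-$ is empty and $\mathscr G^+=\{13,14,134\}$, with weights $1,1,0$. For $i=2$, $a=2$ and $b=5$, the set $\mathscr G^+$ is empty and $\mathscr G^-=\{12,123,124\}$, with weights $0,1,1$. The first computation is an instance of Lemma \ref{mu}(b) and the second of Lemma \ref{mu}(a). Both give $\deg m=2$.
\end{eg}

\end{document}
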